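# Improved Approximation for Bin Packing with Conflicts on Perfect and Split Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *bin packing with conflicts* (BPC) we are given items with sizes in $[0,1]$ and a conflict graph $G$ on the items. The goal is to partition the items into as few independent sets as possible, each of total size at most one.

For split conflict graphs we give a $\frac32$-approximation. This improves the ratio of $1+\frac2e\approx1.736$ due to Doron-Arad and Shachnai [WG 2023], and is optimal unless P = NP. For perfect conflict graphs we give an algorithm which uses at most $\chi(G)+1.3\cdot\mathrm{OPT}$ bins. This lowers the best known ratio for perfect graphs from $2.445$ to $2.3$, and the best known asymptotic ratio for bipartite graphs from $1.391$ to $1.3$.

Both algorithms are deterministic. They use an LP solution to choose contents only for bins which every packing must open, and pack the remaining items by combinatorial means.

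## 1 Introduction

Bin packing and graph coloring are two of the most studied partitioning problems. Both ask for a small number of classes, subject to a capacity constraint in the first case and to pairwise conflicts in the second. We consider the problem in which both constraints are present.

Formally, an instance of *bin packing with conflicts* (BPC) is a triple $\mathcal I=(I,s,G)$, where $I$ is a set of items, $s:I\to[0,1]$ is a size function, and $G$ is a graph with vertex set $I$. A *configuration* is an independent set $C$ of $G$ with $\sum_{i\in C}s(i)\le1$. A *packing* is a partition of $I$ into configurations, called *bins*. We seek a packing with the minimum number of bins, and denote this number by $\mathrm{OPT}$.

Examination timetabling is a typical application. The bins are time slots with a limited number of seats, and two exams are in conflict if some student takes both. Other applications come from parallel computing and database storage (see [3]).

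An *$\alpha$-approximation* is a polynomial-time algorithm which uses at most $\alpha\cdot\mathrm{OPT}$ bins. It is an *asymptotic* $\alpha$-approximation if it uses at most $\alpha\cdot\mathrm{OPT}+o(\mathrm{OPT})$ bins. Since BPC contains graph coloring, it is studied on graph classes which can be colored efficiently. Even without conflicts, a ratio below $\frac32$ would solve Partition in polynomial time.

Our first result shows that this lower bound is attained on *split graphs*, the graphs whose vertices can be partitioned into a clique and an independent set.

**Theorem 1.1.** *There is a deterministic $\frac32$-approximation for BPC on split graphs. Moreover, for every fixed $\varepsilon>0$, a packing in $\left(1+\frac1e+\varepsilon\right)\mathrm{OPT}+O_\varepsilon(1)$ bins can be found in polynomial time.*

Our second result applies to a much wider family of graphs.

**Theorem 1.2.** *Let $\mathcal G$ be a class of graphs on which a maximum weight independent set can be found in polynomial time. There is a deterministic polynomial-time algorithm which, given a BPC instance with $G\in\mathcal G$ and a proper coloring of $G$ with $q$ colors, returns a packing in at most $q+1.3\cdot\mathrm{OPT}$ bins.*

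In a perfect graph, a minimum coloring and a maximum weight independent set can be found in polynomial time [9]. As $\chi(G)\le\mathrm{OPT}$, we have the following.

**Corollary 1.3.** *BPC admits a $2.3$-approximation on perfect graphs. On bipartite graphs, a packing in $1.3\cdot\mathrm{OPT}+2$ bins can be found in polynomial time.*

We do not claim that the ratios in Corollary 1.3 are optimal.

### 1.1 Prior Work

Jansen and Öhring [13] gave a $2.7$-approximation for perfect graphs, by coloring the graph and packing each color class separately. Epstein and Levin [5] improved the ratio to $2.5$, using matchings and a weighting argument. They also obtained $\frac73$ for a subclass which contains the chordal graphs, and $\frac74$ for bipartite graphs. Huang et al. [11] gave the ratios $\frac53$ for bipartite graphs and $2$ for split graphs. Jansen [12] gave an asymptotic approximation scheme for graphs of bounded degeneracy.

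The closest work to ours is that of Doron-Arad and Shachnai [3]. They open a bin for each item larger than $\frac12$ (or for each clique item, in a split graph), and then approximately maximize the total size added to these bins. They also rule out an asymptotic approximation scheme for bipartite and split graphs, unless P = NP. The table compares our bounds with the best ones known to us.

| Conflict graph | Previous ratio | This paper |
|---|---|---|
| Split | $1+2/e\approx1.736$ [3] | $3/2$ (optimal) |
| Split, asymptotic | $1+2/e$ [3] | $1+1/e+\varepsilon$ |
| Perfect | $2.445$ [3] | $2.3$ |
| Chordal | $7/3$ [5] | $2.3$ |
| Bipartite, asymptotic | $1.391$ [3] | $1.3$ |

A standard tool for packing problems is the configuration-LP. For BPC, its dual separation problem is budgeted maximum weight independent set. Under the Small Set Expansion Hypothesis, this problem has no $(2-\varepsilon)$-approximation even on bipartite graphs [4]. We therefore use a weaker LP for Theorem 1.2.

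### 1.2 Technical Overview

We build on the Round&Approx method of Bansal, Caprara and Sviridenko [1], which samples part of the solution from an LP and leaves the rest to a simpler algorithm. We sample only for bins which must be opened in any case, one for each of a set of pairwise incompatible items. Each such bin draws its contents independently, as in the rounding of Fleischer et al. [8]. If the LP assigns a fraction $a$ of an item to these bins, the item is missed with probability at most $e^{-a}$.

**Split graphs.** Here the incompatible items are those of the clique $K$, and the missed items have no conflicts. The inequality $e^{-a}\le(1-a)+a/e$ shows that, in expectation, the missed items are covered by the LP solution with its clique bins scaled down by $e$. Linear grouping turns this into a packing, for a total of roughly $\mathrm{OPT}+|K|/e$ bins. This is below $\frac32\mathrm{OPT}$ unless $\mathrm{OPT}$ is bounded by a constant, in which case we find a packing in $\mathrm{OPT}+1$ bins.

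**Perfect graphs.** Here we sample for the items larger than $\frac12$, which we call *anchors*. The items left at the end are colored, and each color class is packed separately. For the weight function $w$ of [5], a set $U$ of leftover items then costs at most $q+w(U)$ bins. Thus, it pays to open a bin of weight above one beforehand. Two difficulties arise.

First, we cannot solve the configuration-LP. Instead, we keep the large items of a bin integral, and let its tiny items form a point of the stable set polytope which fits in the remaining space. We never round this point. Tiny items are added greedily, and the point only certifies that enough of them are available.

Second, a bin without an anchor may have weight $W\approx1.42$. Repeatedly opening a heaviest bin charges it $1+\ln W\approx1.35$, which is too much. Bins of nearly this weight contain two items larger than $\frac13$. We therefore first run the greedy rule on such bins alone, and divide the savings unevenly among their items.

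The analysis assigns prices to the items, in the manner of Chvátal [2]. Items packed with an anchor also receive a price, although they cost nothing. This surplus pays for items which the LP splits between bins with and without anchors.

### 1.3 Organization

Section 2 introduces the weights and the LP. We prove Theorem 1.2 in Section 3 and Theorem 1.1 in Section 4, and discuss open problems in Section 5. Appendix A handles split instances with few bins, and Appendix B contains the proofs of two lemmas on weights.

## 2 Preliminaries

For $f:I\to\mathbb R$, $X\subseteq I$ and $y\in\mathbb R^I$, we write $f(X)=\sum_{i\in X}f(i)$ and $f(y)=\sum_i y_if(i)$. The vector $y|_X$ agrees with $y$ on $X$ and is zero elsewhere, and $\mathbf 1_X$ is the indicator vector of $X$.

### 2.1 Classes and Weights

Fix $\delta=10^{-4}$. An item is *tiny* if its size is at most $\delta$, and *large* otherwise. A large item has *class* $j$ if its size is in $\left(\frac1{j+1},\frac1j\right]$. Items of class 1 are *anchors*, and items of class 2 are *medium*.

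An item $i$ which is not an anchor has *bonus* $b(i)=\frac1{j(j+1)}$ if it is large of class $j$, and $b(i)=\delta\cdot s(i)$ if it is tiny. Its *weight* is $w(i)=s(i)+b(i)$. We use two immediate facts.

- **(W1)** A large item of class $j\ge2$ has weight greater than $1/j$.
- **(W2)** If $s(i)\le1/j$ for an integer $2\le j\le1/\delta$, then $b(i)\le s(i)/j$.

The next lemma is due to Epstein and Levin [5]. For completeness, we prove it in Appendix B.

**Lemma 2.1.** *First-Fit Decreasing packs any independent set $J$ without anchors in at most $w(J)+1$ bins.*

### 2.2 Patterns and Fractional Bins

A *pattern* is a configuration, possibly empty, which consists of large items. There are $|I|^{O(1/\delta)}$ patterns, and each contains at most one anchor. For a pattern $L$, let $T(L)$ be the set of tiny items with no neighbor in $L$. Let $\mathrm{STAB}(X)$ be the convex hull of the indicator vectors of the independent subsets of $X$.

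A *fractional bin* is a pair $(L,y)$, where $L$ is a pattern, $y\in\mathrm{STAB}(T(L))$, and $s(L)+s(y)\le1$.

For a pattern $L$ and $U\subseteq I$, the set $\mathrm{Fill}(L,U)$ is computed as follows (cf. [3]). Find an independent subset of $T(L)\cap U$ of maximum total size, and delete items from it one at a time until it fits in a bin with $L$.

**Lemma 2.2.** *If $(L,y)$ is a fractional bin, $L'\subseteq L$ and $U\subseteq I$, then $s(\mathrm{Fill}(L',U))\ge s(y|_U)-\delta$.*

*Proof.* As $y|_U\in\mathrm{STAB}(T(L')\cap U)$, the independent set found initially has size at least $s(y|_U)$. If any item is deleted, the final set has size greater than $1-s(L')-\delta\ge s(y)-\delta$. ∎

The following bounds are proved in Appendix B.

**Lemma 2.3.** *Let $(L,y)$ be a fractional bin without an anchor, and let $W=w(L)+w(y)$.*

1. *If $L$ has no medium item, then $W\le\frac43$.*
2. *If $L$ has one medium item, then $W\le1.3578$. If also $W>1.344$, then the items of classes 2, 3 and 4 in $L$ have total weight greater than $\frac76$.*
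3. *If $L$ has two medium items, then $W\le1.4237$. The bound improves to $1.4016$ if $L$ has no item of class 3, and to $1.3911$ if it has no item of class 3 or 4.*

### 2.3 The Pattern LP

The next LP has a scalar $x_L\ge0$ and a vector $v_L$ for each pattern $L$.

$$
\begin{aligned}
\text{(P-LP)}\qquad\min\quad&\textstyle\sum_Lx_L\\
\text{s.t.}\quad&\textstyle\sum_L\left(x_L\mathbf 1_L+v_L\right)=\mathbf 1_I\\
&v_L\in x_L\cdot\mathrm{STAB}(T(L)),\qquad s(v_L)\le(1-s(L))\,x_L\qquad\forall L.
\end{aligned}
$$

**Lemma 2.4.** *The value of P-LP is at most $\mathrm{OPT}$. For $G\in\mathcal G$, an optimal solution can be found in polynomial time.*

*Proof.* Given a packing, let $x_L$ count the bins whose set of large items is $L$, and let $v_L$ be the sum of the indicator vectors of their sets of tiny items. This solution is feasible.

For the second part, we use the polynomial-time equivalence of optimization and separation [9]. We can optimize over each $\mathrm{STAB}(T(L))$, so we can separate over it, and hence over the feasible region of P-LP. The number of variables is polynomial. ∎

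We discard the patterns with $x_L=0$ and set $y_L=v_L/x_L$. Each $(L,y_L)$ is then a fractional bin, and the vectors $z_L=\mathbf 1_L+y_L$ satisfy

$$\sum_Lx_Lz_L=\mathbf 1_I.\tag{1}$$

## 3 Approximation Algorithm for Perfect Graphs

In this section we prove Theorem 1.2. Algorithm 1 maintains the set $U$ of unpacked items. Whenever it opens a bin, the items of this bin are removed from $U$. A *candidate* is a configuration $L\cup\mathrm{Fill}(L,U)$, where $L\subseteq U$ is a pattern. By (1), $\sum_{L\ni h}x_L=1$ for every anchor $h$, so the sampling step is well defined.

> **Algorithm 1.**
>
> **Input:** an instance with $G\in\mathcal G$, and a proper $q$-coloring of $G$.
>
> Solve P-LP and set $U\leftarrow I$.
>
> **Phase 1.** For each anchor $h$ in turn, independently draw a pattern $L_h\ni h$, choosing $L$ with probability $x_L$. Open the bin $(L_h\cap U)\cup\mathrm{Fill}(L_h\cap U,U)$.
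>
> **Phase 2.** While some candidate with two medium items has weight greater than $\frac65$, open a heaviest candidate with two medium items.
>
> **Phase 3.** While some candidate has weight greater than $1$, open a heaviest candidate.
>
> **Phase 4.** Pack the items of $U$ in each color class by First-Fit Decreasing.

The algorithm runs in polynomial time. Let $A$ be the number of anchors, and let $U^*$ be the set $U$ at the end of Phase 1. Note that $U^*$ contains no anchors.

Let $\lambda=0.41$ and $\kappa=1-\lambda=0.59$. For the analysis, each item $i$ other than an anchor receives a *price* $\pi(i)\le w(i)$. In Phases 2 and 3, $\rho$ denotes the weight of the bin in which $i$ is packed.

$$
\pi(i)=\begin{cases}
\kappa\, w(i)&\text{if $i$ is packed in Phase 1, or is a non-medium item packed in Phase 2,}\\
w(i)-\frac\kappa2(\rho-1)&\text{if $i$ is a medium item packed in Phase 2,}\\
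w(i)/\rho&\text{if $i$ is packed in Phase 3,}\\
w(i)&\text{if $i$ is packed in Phase 4.}
\end{cases}
$$

For such an item $i$ and an anchor $h$, let $a_{h,i}=\sum_{L\ni h}x_Lz_{L,i}$. Then $a_i=\sum_ha_{h,i}\le1$ is the fraction of $i$ which the LP packs with anchors. Let $c_i\in\{0,1\}$ indicate whether $i$ is packed in Phase 1, and define

$$\Delta=\sum_{i\text{ not an anchor}}w(i)\big(a_i(1-c_i)-\kappa(1-a_i)c_i\big).$$

The analysis rests on three lemmas. Lemma 3.1 shows that the prices pay for Phases 2–4. Lemma 3.2 accounts for the LP bins with an anchor, and Lemma 3.3 for those without one. They are proved in Sections 3.1, 3.2 and 3.3, respectively.

**Lemma 3.1.** *Phases 2–4 open at most $q+\pi(U^*)$ bins.*

**Lemma 3.2.** *The patterns $L_h$ can be chosen deterministically, in polynomial time, so that $\Delta\le0.29A$.*

**Lemma 3.3.** *For any choice of the patterns $L_h$, every fractional bin $(L,y)$ without an anchor satisfies $\pi(L)+\pi(y)\le1.3$.*

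*Proof of Theorem 1.2.* Choose the patterns as in Lemma 3.2, and let $\mathcal P_0$ be the set of patterns without an anchor. Then

$$
\begin{aligned}
\pi(U^*)&=\sum_{L\in\mathcal P_0}x_L\,\pi(z_L)+\sum_{i\text{ not an anchor}}(a_i-c_i)\,\pi(i)\\
&\le1.3\sum_{L\in\mathcal P_0}x_L+\Delta\\
&\le1.3\,(\mathrm{OPT}-A)+0.29A.
\end{aligned}
$$

The equality follows from (1). The first inequality uses Lemma 3.3, together with $\pi(i)=\kappa w(i)$ when $c_i=1$ and $\pi(i)\le w(i)$ when $c_i=0$. The second uses Lemmas 2.4 and 3.2, and the fact that the patterns with an anchor have total value $A$.

Phase 1 opens $A$ bins. By Lemma 3.1, the total is at most $A+q+\pi(U^*)\le q+1.3\cdot\mathrm{OPT}$. ∎

### 3.1 Paying for the Bins

*Proof of Lemma 3.1.* Consider a bin of weight $\rho$ opened in Phase 2. By (W1), its two medium items weigh more than $1$, so its other items have total weight $f<\rho-1$. The price of the bin is

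$$\rho-\lambda f-\kappa(\rho-1)\ge\rho-(\rho-1)=1.$$

Each bin of Phase 3 has price exactly $1$. By Lemma 2.1, the number of bins in Phase 4 is at most $q$ plus the total weight of its items, and this weight equals their price. ∎

### 3.2 The Sampled Bins

*Proof of Lemma 3.2.* We first consider the random choices made in Algorithm 1. Write $\Delta=\Delta_{\rm large}+\Delta_{\rm tiny}$, according to the type of the items in the sum.

**Claim 3.4.** $\mathbb E[\Delta_{\rm large}]\le\lambda\sum_{i\text{ large, not an anchor}}a_iw(i)$.

*Proof.* Fix a large item $i$ and let $a=a_i$. The item is packed in Phase 1 exactly when it belongs to some $L_h$. Hence $\Pr[c_i=0]=\prod_h(1-a_{h,i})\le e^{-a}$. Using $e^a\ge1+a+a^2/2$ and $a\le1$,

$$\mathbb E[c_i]\ge1-e^{-a}\ge\frac{a}{1+a\cdot\frac{1+a}{2+a}}\ge\frac a{1+\frac23a}.$$

The coefficient of $w(i)$ in $\Delta$ equals $a-c_i(\kappa+\lambda a)$. Its expectation is at most

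$$a-\kappa a\cdot\frac{1+\frac\lambda\kappa a}{1+\frac23a}\le\lambda a,$$

where the inequality holds since $\lambda/\kappa\ge\frac23$. ∎

For the tiny items we adapt the usual factor-$\frac12$ analysis of a greedy assignment [7]. Let $U_h$ be the set $U$ just before anchor $h$ is processed, and let

$$D=\sum_h\Big(\sum_{i\in U_h\text{ tiny}}a_{h,i}\,s(i)-s\big(y_{L_h}|_{U_h}\big)\Big).$$

Given the earlier choices, the term of $h$ has expectation zero.

**Claim 3.5.** *For every outcome of the choices,*

$$\Delta_{\rm tiny}\le\frac12\sum_{i\text{ tiny}}a_iw(i)+\frac{1+\delta}2D+\delta A.$$

*Proof.* With all sums taken over the tiny items, let

$$X=\sum a_i(1-c_i)s(i),\qquad Y=\sum a_ic_is(i),\qquad Z=\sum(1-a_i)c_is(i).$$

The tiny items packed in Phase 1 have total size $Y+Z$. Thus,

$$Y+Z\ge\sum_hs\big(y_{L_h}|_{U_h}\big)-\delta A\ge X-D-\delta A.$$

The first inequality follows from Lemma 2.2, and the second holds since $U^*\subseteq U_h$ for every $h$. Therefore $2X\le X+Y+Z+D+\delta A$. As $\kappa\ge\frac12$, we get

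$$X-\kappa Z\le\tfrac12(X+Y+D+\delta A).$$

The claim follows, since $\Delta_{\rm tiny}=(1+\delta)(X-\kappa Z)$ and $(1+\delta)(X+Y)=\sum a_iw(i)$. ∎

Let $\Psi=\Delta_{\rm large}+\frac{1+\delta}2D$, so that $\mathbb E[\Psi]=\mathbb E[\Delta_{\rm large}]$. Given the choices for an initial segment of the anchors, the conditional expectation of $\Psi$ can be computed in polynomial time. Indeed, the remaining terms of $D$ have expectation zero, and each probability $\Pr[c_i=0]$ for a large item is an explicit product.

We choose each $L_h$ to minimize this conditional expectation, and end with $\Psi\le\mathbb E[\Psi]$. By Claims 3.4 and 3.5,

$$\Delta\le\delta A+\sum_h\sum_{L\ni h}x_L\Big(\lambda\,w(L\setminus\{h\})+\tfrac12w(y_L)\Big).\tag2$$

Fix a pattern $L\ni h$, and let $L'=L\setminus\{h\}$. As $s(y_L)<\frac12-s(L')$,

$$\lambda w(L')+\tfrac12w(y_L)\le\frac{1+\delta}4+\sum_{i\in L'}\big(0.41\,b(i)-0.09\,s(i)\big).$$

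If $L'$ contains a medium item, this item contributes at most $\frac{0.41}6-0.03<0.039$ to the sum. The other items then have size below $\frac16$, so their terms are nonpositive by (W2). If $L'$ contains no medium item, (W2) bounds the sum by $\frac12\left(\frac{0.41}3-0.09\right)<0.024$.

Hence (2) gives $\Delta\le\left(\delta+\frac{1+\delta}4+0.039\right)A\le0.29A$. ∎

### 3.3 The Price of a Bin without an Anchor

*Proof of Lemma 3.3.* Fix an execution of the algorithm and a fractional bin $(L,y)$ without an anchor. We start by absorbing the additive error of Lemma 2.2.

Order the tiny items by the time at which they are packed, breaking ties arbitrarily. Starting from the end of this order, decrease the entries of $y$ until $w(y)$ has dropped by $2\delta$ or has reached zero. Call the resulting vector $y'$, and let $O=\mathbf 1_L+y'$ and $W=w(O)$. The pair $(L,y')$ is a fractional bin, so Lemma 2.3 applies to $W$. Since $\pi\le w$, it suffices to prove that

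$$\pi(O)\le1.3-2\delta=1.2998.$$

At any moment in Phases 2 and 3, call $w(O|_U)$ the *residual weight*.

**Claim 3.6.** *The candidate of the pattern $L\cap U$ weighs at least the residual weight.*

*Proof.* The tiny items of $U$ form a suffix of our order, so $w(y'|_U)=\max\{0,w(y|_U)-2\delta\}$. By Lemma 2.2,

$$w(\mathrm{Fill}(L\cap U,U))\ge(1+\delta)\big(s(y|_U)-\delta\big)\ge w(y|_U)-2\delta.$$

As weights are nonnegative, the claim follows. ∎

Let $\Lambda(R)=\int_0^R\frac{du}{\max\{1,u\}}$. Thus $\Lambda(R)=R$ for $R\le1$, and $\Lambda(R)=1+\ln R$ for $R\ge1$. Call an item *early* if it is packed in Phase 1, or is a non-medium item packed in Phase 2. The *discount* of an item $i$ is $w(i)-\pi(i)\ge0$. For an early item it equals $\lambda w(i)$.

**Claim 3.7.** *Suppose that no medium item of $L$ is packed in Phase 2, and let $R$ be the residual weight at the end of that phase. Then*

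$$\pi(O)\le\kappa(W-R)+\Lambda(R)\le\Lambda(W).$$

*Proof.* The early items contribute $\kappa(W-R)$. Consider a step of Phase 3 which lowers the residual weight from $R'$ to $R''$. By Claim 3.6, the opened bin has weight $\rho\ge\max\{1,R'\}$. The step therefore contributes $(R'-R'')/\rho\le\Lambda(R')-\Lambda(R'')$.

When Phase 3 ends, the residual weight $R_0$ is at most $1$, again by Claim 3.6. So Phase 4 contributes $R_0=\Lambda(R_0)$. Summing gives the first inequality. The second holds since $\Lambda$ has slope at least $\kappa$ on $[0,1/\kappa]$, and $W<1/\kappa$. ∎

We now distinguish three cases, by the number of medium items in $L$.

**No medium item.** By Claim 3.7 and Lemma 2.3, $\pi(O)\le1+\ln\frac43<1.288$.

**One medium item.** Here $W\le1.3578$. If the medium item is packed in Phase 2, its discount exceeds $\frac\kappa2\cdot\frac15=0.059$, so $\pi(O)\le1.2988$. Assume it is not packed in Phase 2. If $W\le1.344$, Claim 3.7 gives $\pi(O)\le1+\ln1.344<1.296$. So assume also that $W>1.344$.

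Call the items of classes 2, 3 and 4 in $L$ *heavy*. Each weighs more than $\frac14$, and by Lemma 2.3 they weigh more than $\frac76$ in total. If a heavy item is early, then $\pi(O)\le1.3578-\frac\lambda4<1.26$.

Otherwise, all heavy items are unpacked when Phase 3 starts. As the residual weight is at most $1$ when this phase ends, some step of the phase packs a heavy item. Let $R$ be the residual weight just before the first such step, so that $\frac76\le R\le W$.

Every item of $O$ packed up to and including this step has price at most $1/R$ times its weight. For early items this holds since $\kappa\le1/R$, and for the others it follows from Claim 3.6. These items account for weight at least $W-R+\frac14$ in $O$. Therefore

$$\pi(O)\le\frac{W-R+\frac14}R+R-\frac14\le\frac{1.6078}R+R-\frac54.$$

The last expression is convex in $R$, and is below $1.295$ at both $R=\frac76$ and $R=1.3578$. Hence $\pi(O)<1.295$.

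**Two medium items.** Here $W\le1.4237$. If one of the two is packed in Phase 1, then $\pi(O)\le1.4237-\frac\lambda2<1.22$. Assume that neither is.

Suppose first that one of them is packed in Phase 2, and let $R$ be the residual weight just before the first step in which this happens. The candidate of $L\cap U$ then has two medium items, so by Claim 3.6 the opened bin has weight $\rho\ge R$. All items of $O$ packed before this step are early. The total discount of $O$ is thus at least

$$\lambda(W-R)+\tfrac\kappa2(R-1)\ge\tfrac\kappa2(W-1),$$

where the inequality holds since $\lambda\ge\frac\kappa2$. It follows that $\pi(O)\le1+0.705\,(W-1)<1.2988$.

Finally, suppose that both medium items are unpacked at the end of Phase 2. By Claim 3.6, the residual weight at that time satisfies $R\le\frac65$. The two medium items weigh more than $1$, so every item of class 3 or 4 in $L$ is early. We apply the three bounds in part 3 of Lemma 2.3.

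- If $L$ has an item of class 3, then $\pi(O)\le1.4237-\frac\lambda3<1.288$.
- If $L$ has an item of class 4 but none of class 3, then $\pi(O)\le1.4016-\frac\lambda4=1.2991$.
- Otherwise $W\le1.3911$. The first bound of Claim 3.7 is increasing in $W$ and in $R$, so $\pi(O)\le0.59\,(1.3911-1.2)+1+\ln1.2<1.296$.

In all cases $\pi(O)\le1.2998$, as required. ∎

## 4 Approximation Algorithm for Split Graphs

Let $G$ be a split graph with clique $K$ and independent set $S$. Such a partition can be found in polynomial time [10]. Theorem 1.1 follows from two lemmas. The first is proved in Section 4.1 and the second in Appendix A.

**Lemma 4.1.** *For every fixed $\varepsilon>0$, a packing in $\left(1+\frac1e+\varepsilon\right)\mathrm{OPT}+O_\varepsilon(1)$ bins can be found deterministically in polynomial time.*

**Lemma 4.2.** *For every fixed integer $M$, there is a deterministic polynomial-time algorithm which returns a packing in at most $\mathrm{OPT}+1$ bins whenever $\mathrm{OPT}\le M$.*

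*Proof of Theorem 1.1.* The second statement is Lemma 4.1. With $\varepsilon=0.1$, that lemma gives at most $1.47\cdot\mathrm{OPT}+c$ bins for an absolute constant $c\ge1$. Let $M=\lceil c/0.03\rceil$.

If $I$ is a configuration, we return a single bin. Otherwise, we run both algorithms and return the best packing found. If $2\le\mathrm{OPT}\le M$, it has at most $\mathrm{OPT}+1\le\frac32\mathrm{OPT}$ bins. If $\mathrm{OPT}>M$, it has at most $1.47\cdot\mathrm{OPT}+c\le\frac32\mathrm{OPT}$ bins. ∎

### 4.1 Sampling the Bins of the Clique

*Proof of Lemma 4.1.* We may assume that $\varepsilon\le\frac12$. It suffices to prove the bound with $O(\varepsilon)$ in place of $\varepsilon$.

The configuration-LP minimizes $\sum_Cx_C$ over $x\ge0$, subject to $\sum_{C\ni i}x_C\ge1$ for all $i\in I$. It can be solved within a factor of $1+\varepsilon$ in polynomial time whenever the problem of finding a configuration of maximum value, for nonnegative item values, has an approximation scheme [14, 1]. In a split graph this problem reduces to $|K|+1$ knapsack instances, one for each choice of at most one item of $K$.

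We thus obtain a solution $x$ with polynomial support and value $\tau\le(1+\varepsilon)\mathrm{OPT}$. By deleting items from configurations, we may assume that every item is covered exactly once. Note that $\tau\ge\max\{1,|K|\}$.

> **Algorithm 2.**
>
> 1. For each $h\in K$, independently draw a configuration $C_h\ni h$, choosing $C$ with probability $x_C$. Open a bin with the items of $C_h$ which are not yet packed.
> 2. Pack the set $R\subseteq S$ of remaining items by the asymptotic scheme of [6].

The scheme of [6] uses at most $(1+\varepsilon)\mathrm{BP}(R)+O_\varepsilon(1)$ bins, where $\mathrm{BP}(R)$ is the optimum of the conflict-free instance $R$. We show how to make the choices in Step 1 so that $\mathrm{BP}(R)$ is small.

Let $x'_C=x_C/e$ if $C$ meets $K$, and $x'_C=x_C$ otherwise. The value of $x'$ is $\tau'=\tau-|K|+|K|/e$. For $i\in S$, let $a_i$ be the total $x$-value of the configurations which contain $i$ and meet $K$, and let $r(i)=\sum_{C\ni i}x'_C$. By independence and convexity,

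$$\Pr[i\in R]\le e^{-a_i}\le1-a_i+\frac{a_i}e=r(i).\tag3$$

Also, $\sum_{i\in S}r(i)s(i)\le\tau'$.

Call an item of $S$ *big* if its size exceeds $\varepsilon$. The big items have total $r$-value at most $\tau/\varepsilon$. Sort them by non-increasing size, and cut the list into groups $J_1,\ldots,J_g$, closing a group as soon as its $r$-value reaches $\varepsilon\tau$. Then $r(J_t)<\varepsilon\tau+1$ for all $t$, $r(J_t)\ge\varepsilon\tau$ for $t<g$, and $g\le\varepsilon^{-2}+1$. Let $\gamma=\sqrt{(g+1)\tau}$.

**Claim 4.3.** *The configurations $C_h$ can be chosen deterministically, in polynomial time, so that $s(R)\le\tau'+\gamma$ and $|R\cap J_t|\le r(J_t)+\gamma/\varepsilon$ for all $t$.*

*Proof.* Let $f_0=s(R)$, and let $f_t=\varepsilon\,|R\cap J_t|$ for $1\le t\le g$. Changing a single $C_h$ changes each $f_t$ by at most $1$. A function of $k$ independent variables with this property has variance at most $k/2$, by the Efron–Stein inequality [16]. Hence

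$$Q=\sum_{t=0}^g\big(f_t-\mathbb E[f_t]\big)^2$$

has expectation at most $(g+1)|K|\le\gamma^2$.

Given some of the choices, the probability that one or two specified items are in $R$ is an explicit product. So we can compute the conditional expectations of $Q$, and fix the choices one at a time to obtain $Q\le\gamma^2$. Then $f_t\le\mathbb E[f_t]+\gamma$ for all $t$, and the claim follows from (3). ∎

**Claim 4.4.** *For these choices, $\mathrm{BP}(R)\le\tau'+2\varepsilon\tau+O_\varepsilon(\sqrt\tau)$.*

*Proof.* We use linear grouping [6], with the groups defined by $r$-value rather than by cardinality. Set aside $R\cap J_1$. For each $t\ge2$, keep at most $\lfloor\varepsilon\tau\rfloor$ items of $R\cap J_t$ and set aside the excess. By Claim 4.3, at most $\varepsilon\tau+g(\gamma/\varepsilon+2)$ items are set aside. Each gets its own bin.

Round the size of each kept item of $J_t$ up to the smallest size in $J_{t-1}$. In any configuration, an item of $J_{t-1}$ can be replaced by one rounded item of $J_t$. The vector $x'$ provides such places in a total amount of $r(J_{t-1})\ge\varepsilon\tau$. So the rounded instance has a fractional packing of value at most $\tau'$.

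The LP describing these fractional packings has fewer than $g$ covering constraints, one for each $t\ge2$. Rounding up a basic optimal solution thus packs the kept items in at most $\tau'+g$ bins.

Now add the items of size at most $\varepsilon$ by First-Fit. If this opens a new bin, then all bins but one are filled above $1-\varepsilon$. Therefore

$$\mathrm{BP}(R)\le\max\Big\{\tau'+\varepsilon\tau+g\Big(\frac\gamma\varepsilon+3\Big),\ \frac{\tau'+\gamma}{1-\varepsilon}+1\Big\}.$$

The claim follows, since $\frac1{1-\varepsilon}\le1+2\varepsilon$ and $\gamma=O_\varepsilon(\sqrt\tau)$. ∎

The number of bins used by Algorithm 2 is now at most

$$|K|+\tau'+O(\varepsilon)\tau+O_\varepsilon(\sqrt\tau)\le\Big(1+\frac1e+O(\varepsilon)\Big)\mathrm{OPT}+O_\varepsilon(1).$$

The inequality holds since $|K|+\tau'=\tau+|K|/e$ and $|K|\le\tau\le(1+\varepsilon)\mathrm{OPT}$, and since $O_\varepsilon(\sqrt\tau)\le\varepsilon\tau+O_\varepsilon(1)$. ∎

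## 5 Concluding Remarks

We have shown that, unless P = NP, the best absolute ratio for BPC on split graphs is exactly $\frac32$. We have also improved the ratio for perfect graphs and the asymptotic ratios for bipartite and split graphs, but we have not determined the optimal values in these three cases. Our algorithms enumerate sets of a large constant size, and we have made no effort to reduce their running times.

Tuning the parameters of Algorithm 1 will not take its analysis below $q+\frac54\mathrm{OPT}$. Half of a bin with an anchor may consist of tiny items, and the greedy filling is only guaranteed to recover half of these. A better way to round the vectors $y_L$ appears to be the natural next step. It would also be interesting to decide whether the absolute ratio of $\frac53$ for bipartite graphs [11] can be improved.

## References

1. N. Bansal, A. Caprara, and M. Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. *SIAM Journal on Computing*, 39(4):1256–1278, 2010.
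2. V. Chvátal. A greedy heuristic for the set-covering problem. *Mathematics of Operations Research*, 4(3):233–235, 1979.
3. I. Doron-Arad and H. Shachnai. Approximating bin packing with conflict graphs via maximization techniques. In *Proc. of WG*, 2023. arXiv:2302.10613.
4. I. Doron-Arad and H. Shachnai. Tight bounds for budgeted maximum weight independent set in bipartite and perfect graphs. arXiv:2307.08592, 2023.
5. L. Epstein and A. Levin. On bin packing with conflicts. *SIAM Journal on Optimization*, 19(3):1270–1298, 2008.
6. W. Fernandez de la Vega and G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica*, 1(4):349–355, 1981.
7. M. L. Fisher, G. L. Nemhauser, and L. A. Wolsey. An analysis of approximations for maximizing submodular set functions II. *Mathematical Programming Study*, 8:73–87, 1978.
8. L. Fleischer, M. X. Goemans, V. S. Mirrokni, and M. Sviridenko. Tight approximation algorithms for maximum separable assignment problems. *Mathematics of Operations Research*, 36(3):416–431, 2011.
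9. M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
10. P. L. Hammer and B. Simeone. The splittance of a graph. *Combinatorica*, 1(3):275–284, 1981.
11. Z. Huang, A. Zhang, G. Dósa, Y. Chen, and C. Xiong. Improved approximation algorithms for bin packing with conflicts. *International Journal of Foundations of Computer Science*, 36(5), 2025.
12. K. Jansen. An approximation scheme for bin packing with conflicts. *Journal of Combinatorial Optimization*, 3(4):363–377, 1999.
13. K. Jansen and S. Öhring. Approximation algorithms for time constrained scheduling. *Information and Computation*, 132(2):85–108, 1997.
14. N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In *Proc. of FOCS*, pages 312–320, 1982.
15. J. K. Lenstra, D. B. Shmoys, and É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Mathematical Programming*, 46:259–271, 1990.
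16. J. M. Steele. An Efron–Stein inequality for nonsymmetric statistics. *Annals of Statistics*, 14(2):753–758, 1986.

## A Split Instances with Few Bins

*Proof of Lemma 4.2.* Call an item *fixed* if it belongs to $K$ or has size greater than $1/M$. If $\mathrm{OPT}\le M$, there are at most $M+M^2$ fixed items, so we may stop if there are more.

For $m=1,\ldots,M$, we enumerate all assignments of the fixed items to $m$ bins which respect the capacities and the conflicts. For each assignment we consider the following linear system. There is a variable $u_{i,t}\ge0$ for each non-fixed item $i$ and each bin $t$ which contains no neighbor of $i$. We require $\sum_tu_{i,t}=1$ for every such item, and that $\sum_is(i)u_{i,t}$ is at most the free space of bin $t$. The system is feasible when $m=\mathrm{OPT}$ and the assignment comes from an optimal packing.

Take the smallest $m$ for which some system is feasible, and find a vertex of that system. If there are $n'$ non-fixed items, the vertex has at most $n'+m$ positive entries. As in [15], it follows that at most $m$ items are split between bins.

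The unsplit items go to their bins. The split items have total size at most $m/M\le1$, and go to one extra bin. All non-fixed items belong to $S$, so no conflict arises. ∎

## B Omitted Proofs

*Proof of Lemma 2.1.* In this proof, extend the notion of class to all items of positive size. Give every item of class $j$ the bonus $\frac1{j(j+1)}$, and let $w^*$ be the resulting weight. Then $w^*\le w$, and (W1) holds for $w^*$.

Let $B_1,\ldots,B_k$ be the bins, where we may assume $k\ge2$. Let $\sigma>0$ be the size of the item which opens $B_k$, and let $r\ge2$ be its class. Delete all later items. Every remaining item has class at most $r$, and $s(B_t)>1-\sigma\ge1-\frac1r$ for $t<k$.

Consider a bin $B_t$ with $t<k$, opened by an item of class $j$. If it holds $j$ items of class $j$, then $w^*(B_t)>1$. Otherwise, call it *exceptional*. An exceptional bin has room for any item of class $j$ while this class is being processed, so no later bin is opened by an item of class $j$. Hence there is at most one exceptional bin for each $j$, and it has $j<r$.

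In an exceptional bin, the first item has size at most $\frac1j$ and bonus $\frac1{j(j+1)}$. Every other item has bonus at least $\frac1{r+1}$ times its size. Thus,

$$
\begin{aligned}
w^*(B_t)&\ge s(B_t)+\frac1{j(j+1)}+\frac{s(B_t)-1/j}{r+1}\\
&>1-\frac2{r(r+1)}+\frac{r-j}{j(j+1)(r+1)}.
\end{aligned}
$$

If $2j+1\le r$, the last expression is at least $1$. The other values of $j$ satisfy $r/2\le j\le r-1$, and there are at most $r/2$ of them. Each of the corresponding bins falls short of weight $1$ by less than $\frac2{r(r+1)}$. The total shortfall is therefore at most $\frac1{r+1}<\sigma\le w^*(B_k)$. We conclude that $w(J)\ge k-1$. ∎

*Proof of Lemma 2.3.* We have $W\le1+B$, where $B=b(L)+b(y)$. Below, "the rest" refers to $y$ together with the items of $L$ not yet accounted for.

For $3\le j\le7$, we first note that if the rest has size below $1/j$, then its bonus is at most

$$\beta_j=\frac1{j(j+1)}+\frac1{j^2(j+1)^2}.$$

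Indeed, it contains at most one item of class $j$. If it contains none, (W2) bounds its bonus by $\frac1j\cdot\frac1{j+1}$. If it contains one, the other items have total size below $\frac1{j(j+1)}$, and (W2) bounds their bonus by the square of this quantity. We have $\beta_3<0.0903$, $\beta_6<0.02438$ and $\beta_7<0.0182$.

*Part 1.* All items have size at most $\frac13$, so $B\le\frac13$ by (W2).

*Part 2.* Apart from the medium item, the bin has size below $\frac23$. So it has at most two items of class 3, and if it has exactly one, then it has at most two items of class 4. The table lists all cases. The bounds follow from (W2) and the bound $\beta_6$.

| Items of class 3 | Items of class 4 | Size of the rest is below | $B$ is at most |
|---|---|---|---|
| 2 | 0 | $\frac16$ | $\frac16+\frac2{12}+\beta_6<0.3578$ |
| 1 | 2 | $\frac1{60}$ | $\frac16+\frac1{12}+\frac2{20}+\frac1{300}<0.3578$ |
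| 1 | 1 | $\frac{13}{60}$ | $\frac16+\frac1{12}+\frac1{20}+\frac{13}{300}<0.344$ |
| 1 | 0 | $\frac5{12}$ | $\frac16+\frac1{12}+\frac1{12}=\frac13$ |
| 0 | any (counted in the rest) | $\frac23$ | $\frac16+\frac16=\frac13$ |

Only the first two rows allow $W>1.344$. By (W1), the items of classes 2, 3 and 4 weigh more than $\frac76$ in the first row, and more than $\frac43$ in the second.

*Part 3.* Apart from the two medium items, the bin has size below $\frac13$. So $B\le\frac13+\beta_3<0.4237$.

Suppose there is no item of class 3. If there is an item of class 4, the rest has size below $\frac2{15}<\frac17$, and $B\le\frac13+\frac1{20}+\beta_7<0.4016$.

Suppose there is no item of class 3 or 4. If there is an item of class 5, the rest has size below $\frac16$, and $B\le\frac13+\frac1{30}+\beta_6<0.3911$. Otherwise, (W2) gives $B\le\frac13+\frac1{18}<0.3911$. ∎
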